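# A Perron–Frobenius proof of the Benoist–Koszul and Beyrer–Kassel theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that, for the groups considered by Benoist and by Beyrer and Kassel, the discrete and faithful representations preserving a hyperbolic affine sphere, or a maximal submanifold of $\mathbb H^{p,q}$, form a union of connected components. The difficulty is to show that a limit of invariant convex cones does not degenerate. We deduce this from an elementary inequality for the spectral radius, without renormalizing the representations or the submanifolds.

## 1. Introduction

Fix $p\ge2$ and $q\ge1$. Manifolds are connected. We treat two cases together.

- **Case SL.** Here $V=\mathbb R^{p+1}$, $G=\mathrm{SL}(V)$, and $\mathcal M$ is the set of complete hyperbolic affine $p$-spheres in $V$.
- **Case SO.** Here $V=E\oplus F$, where $E=\mathbb R^p$ and $F=\mathbb R^{q+1}$, with the form $\langle z,z'\rangle=z_E\cdot z'_E-z_F\cdot z'_F$. We take $G=\mathrm{SO}(p,q+1)$, and $\mathcal M$ is the set of complete maximal spacelike $p$-submanifolds of $\mathbb H^{p,q}=\{\langle z,z\rangle=-1\}$.

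**Theorem 1.** *Let $\Gamma$ be a torsion-free group of cohomological dimension $p$ without infinite nilpotent normal subgroups. In both cases, the set $\mathcal T$ of discrete and faithful representations preserving some $M\in\mathcal M$ is open and closed in $\mathrm{Hom}(\Gamma,G)$.*

### Previous proofs

In case SL, openness is due to Koszul [K] and closedness to Benoist [Be], after work of Choi–Goldman and Kim in low dimensions. Case SO is due to Beyrer and Kassel [BK], after work of Mess and Barbot for $q=1$. The proofs in [Be, BK] use Zariski closures and the representation theory of algebraic groups.

Cooper and Tillmann [CT] found a shorter proof of Benoist's theorem. They renormalize the invariant domains using a spherical centre, John's theorem and a "box estimate", and then apply an irreducibility theorem to the limit.

The formulation above is Viaggi's [V], whose proof is the shortest I know that covers both cases. It has three stages.

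1. Renormalize the submanifolds, using compactness theorems of Benzécri, Benoist–Hulin and Seppi–Smith–Toulisse.
2. Bound the renormalized representations, by comparing intrinsic distances with linear functionals.
3. Bound the renormalizing elements, using Benoist's irreducibility results in case SL and an analysis of lightlike rays in case SO.

### What is new

The proof below uses none of these three stages. Suppose that $\rho_n\to\rho$ and that the $\rho_n$ preserve cones $C_n\to C$. Lemma 2 shows that the action of $\rho$ on the subquotient $(C-C)/(C\cap-C)$ controls all spectral radii of $\rho$. Consequently $\Gamma$ acts properly on an open cone in that subquotient. If $C$ were degenerate, the subquotient would be too small to carry such an action.

Viaggi also isolates stages 1 and 2 in an abstract theorem on "robust families". We do not need it, but the appendix gives a short proof for completeness.

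Several ideas are borrowed. Passing to a semisimple limit and a subquotient follows [Be, BK]. Estimates through one diagonal matrix coefficient appear in [CT, V]. The trace argument is Burnside's. Openness follows the usual Ehresmann–Thurston scheme. Lemma 4(a) is standard (see [SST, §3]), and the conormal lift in Lemma 4(b) is familiar from work of Hildebrand, Rungi and Tamburelli (see [R]).

### Conventions and quoted results

A *cone* is a closed convex cone. It is *pointed* if $C\cap-C=0$, and *proper* if it is pointed and has nonempty interior. Cones converge if their intersections with the closed unit ball converge in the Hausdorff metric. Every sequence of cones has a convergent subsequence.

We write $x\cdot y$ and $|x|$ for the Euclidean product and norm, and $r(A)$ for the spectral radius. The notation $\gamma\to\infty$ means that $\gamma$ leaves every finite subset of $\Gamma$.

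Besides the Borsuk–Ulam theorem, we use three classical facts.

- **(PF)** A linear map $A$ preserving a proper cone has an eigenvector in that cone with eigenvalue $r(A)$ [Bi].
- **(D)** A torsion-free group acting smoothly and properly on a contractible $m$-manifold has cohomological dimension at most $m$. Equality holds if and only if the action is cocompact [Br, VIII.8.1].
- **(Z)** If $\Gamma$ is finitely generated, torsion-free, and has no infinite nilpotent normal subgroup, then the discrete and faithful representations are closed in $\mathrm{Hom}(\Gamma,\mathrm{SL}(V))$. This is the standard consequence of Zassenhaus's lemma [GM, Lemma 1.1].

To pass from cones back to submanifolds we use two existence and uniqueness theorems.

- **(CY)** Every proper cone in $\mathbb R^{p+1}$ is asymptotic to a unique complete hyperbolic affine sphere with centre $0$ and affine mean curvature $-1$ ([CY]; see [L, §7]).
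- **(SST)** In case SO, identify the set of isotropic rays with $S^{p-1}\times S^q\subset E\oplus F$. If the graph of a 1-Lipschitz map $S^{p-1}\to S^q$ contains no two opposite rays, then it is the asymptotic boundary of a unique member of $\mathcal M$ [SST, Theorem A and §4].

All of (D), (Z), (CY) and (SST) are also used in [V], the last two only for openness. We use (CY) and (SST) for closedness too, but only after proving that the limit cone is nondegenerate.

## 2. Limits of invariant cones

**Lemma 2.** *Let $A$ be a linear map preserving a pointed cone $C$, and suppose $Av=\lambda v$ with $0\ne v\in C$. Then there is a unit vector $w\in C$ such that*
$$w\cdot c\ge0\quad\text{for all }c\in C,\qquad\text{and}\qquad w\cdot Aw\ge\lambda .$$

*Proof.* Let $w$ be the point of $v+C$ nearest to the origin. Then $w\in C$, and $w\neq0$ because $C$ is pointed. The set $v+C$ contains $w+tc$ for $c\in C$ and $t\ge0$. It also contains $w+t(w-v)$ for $t\ge-1$. Minimality therefore gives $w\cdot c\ge0$ and $w\cdot v=|w|^2$. Since $A(w-v)\in C$,
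$$w\cdot Aw\ \ge\ w\cdot Av\ =\ \lambda|w|^2 .$$
Now normalize $w$. ∎

Let $\Gamma$ be as in (Z), and let $\rho_n:\Gamma\to\mathrm{SL}(V)$ be discrete and faithful representations converging to $\rho$. Suppose that $\rho_n$ preserves a pointed cone $C_n$ with the following property.

> **(P)** Every element $g$ of the image of the representation has an eigenvector in the cone with eigenvalue $r(g)$.

Suppose also that $C_n\to C$, so that $C$ is $\rho$-invariant. Put
$$W=C-C,\qquad L=C\cap-C,\qquad V'=W/L .$$
Then $\rho$ induces a representation $\rho'$ on $V'$, which preserves the proper cone $C'=C/L$. Let $\Omega$ be the interior of $C'$. Let $\Omega^*$ be the nonempty set of linear forms on $V'$ that are positive on $C'\setminus\{0\}$.

**Proposition 3.** *We have $V'\neq0$, and*
$$\xi(\rho'(\gamma)x)\to+\infty\quad\text{as }\gamma\to\infty,$$
*uniformly for $(\xi,x)$ in compact subsets of $\Omega^*\times\Omega$.*

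*Proof.* **Step 1: $r(\rho(\gamma))\le\|\rho'(\gamma)\|$.** Identify $V'$ with the Euclidean orthogonal complement of $L$ in $W$. Then $\rho'(\gamma)$ is $\rho(\gamma)$ followed by orthogonal projection to $V'$.

Fix $\gamma$. Apply Lemma 2 to $\rho_n(\gamma)$ and the eigenvector given by (P), and pass to a limit of the resulting unit vectors. We obtain a unit vector $w\in C$ with $w\cdot c\geq 0$ for all $c\in C$ and $w\cdot\rho(\gamma)w\ge r(\rho(\gamma))$. This vector lies in $W$ and is orthogonal to $L$, so $w\in V'$. Hence $V'\ne0$ and
$$r(\rho(\gamma))\le w\cdot\rho'(\gamma)w\le\|\rho'(\gamma)\| .$$

**Step 2: $\|\rho'(\gamma)\|\to\infty$.** Put $\rho$ in block triangular form with irreducible diagonal blocks, and let $\sigma$ be its block diagonal part. Then $\sigma$ has the same traces as $\rho$, and it is a limit of conjugates of $\rho$ by diagonal matrices. By (Z), applied twice, $\rho$ and $\sigma$ are discrete and faithful. As $\det\sigma=1$, we get $\|\sigma(\gamma)\|\to\infty$.

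Let $\mathcal A$ be the algebra spanned by $\sigma(\Gamma)$. Its trace form is nondegenerate. Indeed, if $0\ne A\in\mathcal A$, then $Av\neq0$ for some $v$ in an irreducible block, so $BAv=v$ for some $B\in\mathcal A$. Thus $BA$ is not nilpotent, and $\operatorname{tr}\big((BA)^k\big)\neq0$ for some $k\ge1$.

Choose a finite set $S\subset\Gamma$ such that $\sigma(S)$ spans $\mathcal A$. Then $N(A)=\max_{s\in S}|\operatorname{tr}(\sigma(s)A)|$ is a norm on $\mathcal A$. By Step 1,
$$N(\sigma(\gamma))=\max_{s\in S}|\operatorname{tr}\rho(s\gamma)|\le\dim V\cdot\max_{s\in S}\|\rho'(s)\|\cdot\|\rho'(\gamma)\| .$$
The left side tends to infinity, and hence so does $\|\rho'(\gamma)\|$.

**Step 3: conclusion.** Let $A$ be an endomorphism of $V'$ with $\|A\|=1$ and $AC'\subset C'$. Let $(\xi,x)\in\Omega^*\times\Omega$. If $Ax=0$, then $\pm Ay=A(x\pm y)\in C'$ for all small $y$, which forces $A=0$. So $Ax\ne0$, and $\xi(Ax)>0$.

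The set of such $A$ is compact. Hence for each compact subset of $\Omega^*\times\Omega$ there is $\varepsilon>0$ such that $\xi(\rho'(\gamma)x)\ge \varepsilon\|\rho'(\gamma)\|$ on that subset for all $\gamma$. Step 2 finishes the proof. ∎

## 3. Cones and submanifolds

Let $X$ be a $p$-manifold. We call an immersion $f:X\to V$ *admissible* under the following conditions.

- **Case SO.** We require that $\langle f,f\rangle=-1$ and that $h_f=\langle df,df\rangle$ is positive definite.
- **Case SL.** We require that $f(x)\notin df(T_xX)$ for all $x$ and that $h_f=-d\nu(df)$ is positive definite. Here the conormal $\nu:X\to V^*$ is defined by $\nu(f)=1$ and $\nu(df)=0$. Equivalently, $h_f$ is the second fundamental form for the transversal field $f$.

We call $f$ *complete* if the metric $h_f$ is complete.

In case SL, a subgroup of $G$ preserving an affine sphere with centre $O$ fixes $O$, and so preserves the translate of the sphere by $-O$. We may therefore assume that all affine spheres are centred at $0$. Then $h_f$ is a positive constant multiple of the affine metric. Thus in both cases the inclusion of each $M\in\mathcal M$ is admissible and complete.

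In case SL, call a cone *good* if it is proper. In case SO, call a cone $C$ *good* if it is pointed and satisfies the following condition.

> **(S)** We have $\langle z,z'\rangle\le0$ for all $z,z'\in C$. Moreover, for each unit vector $a\in E$ there is a unit vector $b\in F$ with $a+b\in C$.

Condition (S) passes to limits of cones. From now on, $\perp$ refers to $\langle\,,\rangle$. We will use the fact that the orthogonal of a positive definite $p$-plane is negative definite.

**Lemma 4.** *Let $f:X\to V$ be admissible and complete. Then $X$ is contractible, and the cone $C$ generated by $f(X)$ is good. Moreover:*

*(a) in case SO, $f$ is a diffeomorphism onto the graph of a smooth map $E\to F$;*

*(b) in case SL, $(f,\nu):X\to V\oplus V^*$ is a closed embedding.*

*Proof.* *Case SO.* We have $|df_E|^2=h_f+|df_F|^2\ge h_f$. So $f_E:X\to E$ pulls the Euclidean metric back to a complete metric. It is therefore a covering, and hence a diffeomorphism. Thus $f(X)$ is the graph of a smooth map $u:E\to F$. This map is 1-Lipschitz because $h_f>0$.

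For $z,z'\in f(X)$ this gives $\langle z-z',z-z'\rangle\ge0$, that is, $\langle z,z'\rangle\le-1$. For a unit vector $a\in E$ we have $|u(ta)|^2=t^2+1$. So, as $t\to+\infty$, the vectors $a+u(ta)/t\in C$ accumulate at some $a+b$ with $|b|=1$. This proves (S).

The span of $C$ contains a tangent plane of $f(X)$, so $C^\perp$ is negative definite. By (S), any $v\in C\cap-C$ lies in $C^\perp$ and is isotropic. Hence $v=0$, and $C$ is pointed.

*Case SL.* Give $V\oplus V^*$ the quadratic form $(v,\xi)\mapsto-\xi(v)$, of signature $(p+1,p+1)$. Define
$$\hat f:X\times\mathbb R\to V\oplus V^*,\qquad \hat f(x,t)=\big(e^tf(x),\,e^{-t}\nu_x\big).$$
From $\nu(f)=1$ and $\nu(df)=d\nu(f)=0$ we get
$$\langle\hat f,\hat f\rangle=-1,\qquad\langle d\hat f,d\hat f\rangle=h_f+dt^2 .$$
So case SO, with $(p+1,p)$ in place of $(p,q)$, applies to $\hat f$. It shows that $\hat f$ is a closed embedding and that $X\times\mathbb R\cong\mathbb R^{p+1}$. This gives (b) and contractibility. It also shows that
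$$e^t\nu_y(f(x))+e^{-t}\nu_x(f(y))=-2\langle\hat f(x,t),\hat f(y,0)\rangle\ge0 .$$
Letting $t\to+\infty$, we see that every $\nu_y$ is nonnegative on $C$.

A tangent plane of $\hat f$ is positive definite of dimension $p+1$. It meets the isotropic subspaces $V$ and $V^*$ trivially, so it projects onto each of them. Hence $f(X)$ spans $V$ and $\nu(X)$ spans $V^*$. The first fact shows that $C$ has nonempty interior, and the second shows that $C$ is pointed. ∎

From now on, $\Gamma$ is as in Theorem 1.

**Lemma 5.** *Let $\rho:\Gamma\to G$ be discrete and faithful.*

*(a) If $\rho$ preserves a good cone, then $\rho\in\mathcal T$.*

*(b) If $\rho$ preserves $M\in\mathcal M$, then $\Gamma$ acts properly and cocompactly on $M$, and the cone generated by $M$ satisfies (P).*

*Proof.* (a) In case SL, apply (CY). In case SO, the isotropic rays of the cone are spanned by vectors $a+b$ with $a\in S^{p-1}$ and $b\in S^q$. For two such vectors, $\langle a+b,a'+b'\rangle\le0$ says that $b\cdot b'\ge a\cdot a'$. So, by (S), these rays form the graph of a 1-Lipschitz map $S^{p-1}\to S^q$. No two are opposite, since the cone is pointed, so (SST) applies. In both cases the resulting submanifold is invariant by uniqueness.

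(b) Each $x\in M$ determines a positive definite inner product on $V$, continuously and equivariantly. In case SO, reverse the sign of $\langle\,,\rangle$ on $(T_xM)^\perp$. In case SL, use the affine metric on $T_xM$ and declare $x$ to be a unit normal. Since $\mathrm{GL}(V)$ acts properly on inner products, $\Gamma$ acts properly on $M$. The action is cocompact by Lemma 4 and (D).

In case SL, property (P) is (PF). In case SO, let $U$ be the span of $M$. Then $U^\perp$ is negative definite, so $V=U\oplus U^\perp$. The eigenvalues of $g\in\rho(\Gamma)$ on $U^\perp$ have modulus $1$. Hence $|\det(g|_U)|=1$ and $r(g)=r(g|_U)$. Now apply (PF) in $U$, where the cone is proper. ∎

We may assume $\mathcal T\neq\emptyset$. Then $\Gamma$ is finitely generated by Lemma 5(b), so (Z) applies and $\mathrm{Hom}(\Gamma,G)$ is metrizable.

For an action on $M$ as in Lemma 5(b), there is a smooth compactly supported function $\psi\ge0$ with
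$$\sum_{\gamma\in\Gamma}\psi(\gamma^{-1}x)=1\qquad(x\in M).\tag{1}$$
To obtain it, take a bump function that is positive somewhere on every orbit and divide it by the sum of its translates. The sum in (1) is locally finite, and the compact set $K=\operatorname{supp}\psi$ meets every orbit.

## 4. Closedness

Let $\rho_n\in\mathcal T$ converge to $\rho$. By (Z), $\rho$ is discrete and faithful. Let $\rho_n$ preserve $M_n\in\mathcal M$, and let $C_n$ be the cone generated by $M_n$. Pass to a subsequence so that $C_n\to C$.

By Lemmas 4 and 5(b), Proposition 3 applies, and we keep its notation. By Lemma 5(a), it suffices to show that $C$ is good.

### Case SL

Fix $\xi\in\Omega^*$ and a compact set $Q\subset\Omega$. By Proposition 3, the minimum of $\xi$ on $\rho'(\gamma)Q$ tends to infinity as $\gamma\to\infty$. So only finitely many translates of $Q$ meet $Q$. Also, $\xi$ is bounded away from $0$ on $\rho'(\Gamma)Q$, so this set is not all of $\Omega$.

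Thus $\Gamma$ acts properly but not cocompactly on the convex open set $\Omega\subset V'$. By (D), $\dim V'>p$. Since $\dim V=p+1$, we get $W=V$ and $L=0$. So $C$ is proper. ∎

### Case SO

The limit cone $C$ satisfies (S), so we must show that $L=0$. By (S), $L\subset W^\perp$, so the form $\langle\,,\rangle$ descends to $V'$.

We first check that
$$-\langle x,\cdot\rangle\in\Omega^*\quad\text{for every }x\in\Omega.\tag{2}$$
This linear form is nonnegative on $C'$. Suppose it vanishes on the class of a nonzero $y\in C$. Then $\langle\cdot,y\rangle$ is nonpositive on $C'$ and vanishes at an interior point, so $y\in C^\perp$. In particular $y$ is isotropic, and after scaling $y=a+b$ with $a\in S^{p-1}$ and $b\in S^q$. By (S), $C$ contains some $-a+b'$ with $b'\in S^q$. Then
$$0=\langle a+b,-a+b'\rangle=-1-b\cdot b',$$
so $b'=-b$. Hence $-y\in C$, and the class of $y$ in $V'$ is zero. This proves (2).

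Now suppose that $L\neq0$. Then $W^\perp$ contains a nonzero isotropic vector, so neither $W$ nor $V'$ contains a positive definite $p$-plane. Diagonalizing the form on $V'$, we find a linear map
$$\pi:V'\to\mathbb R^{p-1}\quad\text{with}\quad\langle z,z\rangle\le0\ \text{ for all }z\in\ker\pi .$$
Let $\Gamma$ act on $M_1$ through $\rho_1$, and take $\psi$ and $K$ as in (1). Pick $o\in\Omega$ and define a continuous equivariant map
$$\varphi:M_1\to\Omega,\qquad\varphi(x)=\sum_\gamma\psi(\gamma^{-1}x)\,\rho'(\gamma)o .$$

By Lemma 4(a), $M_1$ is a graph over $E=\mathbb R^p$. Apply the Borsuk–Ulam theorem to $\pi\circ\varphi$ over the sphere of radius $k$ in $E$. We get points $x_k,y_k\in M_1$ with
$$x_k+y_k\in F,\qquad|x_k|\ge k,\qquad\varphi(x_k)-\varphi(y_k)\in\ker\pi .$$
The last condition gives
$$-2\langle\varphi(x_k),\varphi(y_k)\rangle\le-\langle\varphi(x_k),\varphi(x_k)\rangle-\langle\varphi(y_k),\varphi(y_k)\rangle .$$
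The right side is bounded, because $\langle\varphi,\varphi\rangle$ is $\Gamma$-invariant and $M_1/\Gamma$ is compact.

Write $x_k=\alpha_kx_k'$ and $y_k=\alpha_k\gamma_ky_k'$, with $\alpha_k,\gamma_k\in\Gamma$ and $x_k',y_k'\in K$. We have just shown that $-\langle\varphi(x_k'),\rho'(\gamma_k)\varphi(y_k')\rangle$ is bounded above. By (2) and Proposition 3, the $\gamma_k$ lie in a finite set. Therefore $\langle x_k,y_k\rangle=\langle x_k',\rho_1(\gamma_k)y_k'\rangle$ is bounded.

Since $x_k+y_k\in F$, the quantity
$$|x_k+y_k|^2=-\langle x_k+y_k,x_k+y_k\rangle=2-2\langle x_k,y_k\rangle$$
is bounded too. So, along a subsequence, $x_k/|x_k|$ and $y_k/|x_k|$ converge to opposite unit vectors of $C_1$. This is impossible because $C_1$ is pointed. Hence $L=0$. ∎

## 5. Openness

Let $\rho\in\mathcal T$ preserve $M\in\mathcal M$. Let $\Gamma$ act on $M$ through $\rho$, and take $\psi$ and $K$ as in (1). For $\tau\in\mathrm{Hom}(\Gamma,G)$, define
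$$f_\tau:M\to V,\qquad f_\tau(x)=\sum_\gamma\psi(\gamma^{-1}x)\,\tau(\gamma)\rho(\gamma)^{-1}x .$$
Reindexing the sum gives $f_\tau(\gamma x)=\tau(\gamma)f_\tau(x)$. The map $f_\rho$ is the inclusion. Only finitely many terms are nonzero near $K$, so $f_\tau\to f_\rho$ in the $C^2$ topology near $K$ as $\tau\to\rho$.

In case SO, for $\tau$ near $\rho$ we have $\langle f_\tau,f_\tau\rangle<0$ on $K$, and hence everywhere. In that case we replace $f_\tau$ by $f_\tau/\sqrt{-\langle f_\tau,f_\tau\rangle}$, which has the same properties.

The remaining requirements for admissibility are open, $G$-invariant conditions on 2-jets. For $\tau$ near $\rho$ they hold on $K$, and hence on all of $M$ by equivariance. The metric $h_{f_\tau}$ is $\Gamma$-invariant, so it is complete. By Lemma 4, $f_\tau(M)$ generates a good cone, and this cone is $\tau$-invariant.

Lemma 4 also shows that the equivariant map $f_\tau$ (in case SL, the pair consisting of $f_\tau$ and its conormal) is a closed embedding. Since $\Gamma$ acts properly on $M$, it follows that $\tau(\gamma)$ leaves every compact subset of $G$ as $\gamma\to\infty$. So $\tau$ has discrete image and finite kernel. The kernel is trivial because $\Gamma$ is torsion-free. By Lemma 5(a), $\tau\in\mathcal T$.

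This completes the proof of Theorem 1. ∎

## Appendix. The abstract theorem on robust families

Nothing above depends on this appendix. The argument is that of [V], reduced to the hypotheses it needs.

Let $G<\mathrm{SL}(d,\mathbb R)$ be a closed subgroup and $\Gamma$ a finitely generated group. Let $\mathcal M$ be a family of submanifolds of $\mathbb R^d$ with complete Riemannian metrics, permuted isometrically by $G$.

Given pointed members $(M_n,o_n)$, call a sequence $x_n\in M_n$ *anchored* if $d_{M_n}(o_n,x_n)$ is bounded. Write $(M_n,o_n)\to M$ if both of the following hold:

- every point of $M$ is the limit in $\mathbb R^d$ of an anchored sequence;
- every anchored sequence is bounded in $\mathbb R^d$ and accumulates only on $M$.

The pointed $C^2$ convergence of [V] implies this. Indeed, it provides based 2-bilipschitz maps from arbitrarily large compact balls of $M$ into $M_n$. These maps converge uniformly to the inclusion, and their images contain arbitrarily large balls about $o_n$.

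The compactness, avoidance and domination axioms of a robust family therefore imply, respectively, the following three properties.

1. Every sequence $(M_n,o_n)$ has a subsequence for which $(g_nM_n,g_no_n)\to M$, for some $g_n\in G$ and $M\in\mathcal M$.
2. If $h_n\in G$, $\|h_n\|\to\infty$ and $h_n/\|h_n\|\to\phi$, then $\ker\phi$ contains no member of $\mathcal M$.
3. If representations $\rho_n:\Gamma\to G$ converge and preserve $M_n\in\mathcal M$, then there are $o_n\in M_n$ such that $\rho_n(\gamma)o_n$ is anchored for every $\gamma$.

**Theorem (Viaggi).** *Assume 1–3. If representations $\rho_n:\Gamma\to G$ converge and each preserves a member of $\mathcal M$, then a subsequence of suitable $G$-conjugates converges to a representation preserving a member of $\mathcal M$.*

*Proof.* Choose $o_n$ by 3, and then $g_n$ and $M$ by 1. Fix $\gamma$ and put $h_n=g_n\rho_n(\gamma)g_n^{-1}$. This is an isometry of $g_nM_n$ that moves $g_no_n$ a bounded distance, so $(h_n)$ sends anchored sequences to anchored sequences.

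For $x\in M$, choose an anchored sequence $x_n\to x$. Then $h_nx_n$ is bounded. If $\|h_n\|\to\infty$ along a subsequence, a limit of $h_n/\|h_n\|$ would kill every $x\in M$, contrary to 2. So $h_n$ is bounded for each $\gamma$, and a subsequence of $g_n\rho_ng_n^{-1}$ converges to some $\bar\rho$. Finally, $\bar\rho(\gamma)x=\lim h_nx_n\in M$. ∎

Thus the set of representations preserving a member of $\mathcal M$ has the same image in the character variety as its closure. For reductive $G$, the usual setting for character varieties, the quotient map sends closed invariant sets to closed sets [RS]. So this image is closed.
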